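# Detection thresholds and asymptotic powers of Sobolev tests in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Sobolev tests of uniformity on $\mathcal S^{p-1}$ when the dimension, the coefficients of the test and the alternative all depend freely on the sample size $n$. We obtain: (*i*) an approximation of the non-null law of the statistic, with an error bound that is uniform in the dimension and in the coefficients; (*ii*) necessary and sufficient conditions for the non-central chi-square approximation to hold in law and in variance; and (*iii*) detection thresholds and asymptotic powers in every dimension, under single- and multi-spiked alternatives. In high dimensions, the threshold depends on the largest rank used by the test. A reweighted sum of the Rayleigh and Bingham statistics is minimax rate-optimal against local single-spiked alternatives.

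## 1 Introduction

The Sobolev tests of Beran (1968) and Giné (1975) form the main class of tests of uniformity on the sphere, and include the Rayleigh and Bingham tests. García-Portugués, Paindaveine and Verdebout (2021), henceforth GPV, determined their local powers for a fixed dimension $p$, fixed coefficients $v=(v_k)$, and densities proportional to $f(\kappa_n\mathbf u'\boldsymbol\theta)$ with $f$ smooth. The detection threshold is $\kappa_n\asymp n^{-1/(2k_*)}$, where the integer $k_*$ depends on $v$ and on the derivatives of $f$ at zero. GPV left three questions open: flat angular functions, multi-spiked alternatives, and arbitrary Sobolev tests in high dimensions.

High-dimensional powers are known for the Rayleigh and Bingham tests (Cutting et al., 2017, 2022). The closest work on the whole class is Ebner et al. (2026). They prove null asymptotic normality under an eigenvalue condition and a bounded kurtosis condition, give a consistency criterion, and compute the power under contiguous von Mises–Fisher alternatives. Many Sobolev tests are blind to those alternatives, so their thresholds are not identified by that result. Jiang and Pham (2025) obtain minimax rates in the von Mises–Fisher, Watson and low-rank models with a different test. Reverbel (2026) treats data-driven Sobolev tests in fixed dimension, and lists multi-spiked alternatives as open.

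This paper addresses the three questions through one approximation theorem, which makes no assumption on the form of the alternative. Its main consequence is that the power of a Sobolev test equals that of a weighted sum of non-central chi-squares under two conditions. The first is that the second moment of the kernel be asymptotically the same as under the null. The second is a Lindeberg condition. Both are necessary, in the sense of Theorem 2.

For a finite test with largest rank $K$, the threshold of GPV then becomes
$$
\kappa_n\asymp p^{1/2+K/(4k_*)}\,n^{-1/(2k_*)},
$$
provided that $p^{K/2}=o(n)$ and $f$ satisfies a growth condition. We also describe what happens when these provisos fail.

The proof uses Lindeberg's replacement method, which was applied to quadratic forms by Rotar' (1979) and to high-dimensional $U$-statistics by Huang et al. (2023). The latter assume more than two moments and obtain a Gaussian quadratic form built on the covariance of the alternative. Poisson-type limits of $U$-statistics go back to Jammalamadaka and Janson (1986). What we add is that, on the sphere, a single scalar controls both the covariance and the influence of rare observations. The underlying identity is of the kind used for the Welch (1974) bounds.

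Section 2 defines the tests and Section 3 studies non-null moments. Section 4 contains the general results and Section 5 the detection thresholds. Section 6 lists what remains open. The proofs are in the appendices.

We write $\nu_p$ for the uniform law on $\mathcal S^{p-1}$, $\|\cdot\|_2$ for the norm of $L^2(\nu_p)$, and $\Phi$ and $z_\alpha$ for the standard normal distribution function and its upper $\alpha$-quantile. The relation $a_n\sim b_n$ means that $a_n/b_n\to1$, and $a_n\asymp b_n$ that this ratio stays away from $0$ and $\infty$. Chi-square variables in a sum are independent. Limits are taken as $n\to\infty$. Unless said to be fixed, $p\ge2$, $v$ and the alternative may depend on $n$.

## 2 Testing problems and Sobolev tests

Let $\mathbf U_1,\dots,\mathbf U_n$ be independent with law $F$ on $\mathcal S^{p-1}$. We test $F=\nu_p$. As in GPV, the $\mathbf U_i$ may be directions of projected observations, so the results also apply to testing isotropy and rotational symmetry. For a function $g$ on $[-1,1]$, we abbreviate $\mathrm E_F[g(\mathbf U_1'\mathbf U_2)]$ to $\mathrm E_Fg$. The subscript $0$ refers to $F=\nu_p$.

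Let $\mathcal H_k$ be the space of spherical harmonics of degree $k$, with dimension $d_k$ and orthogonal projection $\Pi_k$, and let the vector $\mathbf G_k$ collect an orthonormal basis of $\mathcal H_k$. We use standard facts from Dai and Xu (2013, Chapter 1). The addition formula is
$$
\mathbf G_k(\mathbf u)'\mathbf G_k(\tilde{\mathbf u})=d_kP_k(\mathbf u'\tilde{\mathbf u}),
$$
where $P_k$ is the Gegenbauer polynomial (Chebyshev if $p=2$) with $P_k(1)=1$. One has $|P_k|\le1$, and the $\sqrt{d_k}P_k$ are orthonormal under $\mathrm E_0$. For fixed $k\ge1$, we have $d_k\ge p$ and $d_k\asymp p^k$, with $d_k\sim p^k/k!$ if $p\to\infty$.

For coefficients with $0<\sum_{k\ge1}v_k^2d_k<\infty$, the Sobolev statistic is
$$
S_v^{(n)}=\sum_{k\ge1}v_k^2\Big\|n^{-1/2}\sum_{i=1}^n\mathbf G_k(\mathbf U_i)\Big\|^2 .
$$
Put $\sigma^2=2\sum_kv_k^4d_k$, $w_k=v_k^2/\sigma$ and $\Psi=\sum_kw_kd_kP_k$. Then
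$$
\mathrm E_0\Psi^2=\sum_kw_k^2d_k=\tfrac12,\qquad \max_kw_k\le(2p)^{-1/2},
$$
and the standardized statistic is
$$
T_n=\frac{S_v^{(n)}-\sum_kv_k^2d_k}{\sigma}=\frac2n\sum_{i<j}\Psi(\mathbf U_i'\mathbf U_j).
$$
The test rejects when $T_n>c_\alpha$, the upper $\alpha$-quantile of $T_n^0=\sum_kw_k(\chi^2_{d_k}-d_k)$. It is *blind* if its power tends to $\alpha$, and *consistent* if its power tends to one.

## 3 Asymptotics under the alternative: non-null moments

The alternative enters our results through
$$
s_k=\|\mathrm E_F\mathbf G_k(\mathbf U_1)\|^2,\qquad \xi_k=ns_k,\qquad \delta=\sum_{k\ge1}w_k\xi_k,\qquad R=2\,\mathrm E_F\Psi^2-1 .
$$
If $F$ has a density $\rho\in L^2(\nu_p)$, then $s_k=\|\Pi_k\rho\|_2^2$, and $s_+=\sum_{k\ge1}s_k$ equals $\|\rho-1\|_2^2$.

Define $\mathbf x(\mathbf u)=(\sqrt{w_k}\,\mathbf G_k(\mathbf u))_{k\ge1}\in\ell^2$, so that $\langle\mathbf x(\mathbf u),\mathbf x(\tilde{\mathbf u})\rangle=\Psi(\mathbf u'\tilde{\mathbf u})$. For a Borel set $A$, let $M_A=\int_A\mathbf x\otimes\mathbf x\,dF$, and let $M=M_{\mathcal S^{p-1}}$. The null value of $M$ is $\Sigma=\mathrm{diag}(w_k\mathbf I_{d_k})$. Operators carry the Hilbert–Schmidt norm and inner product.

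**Proposition 1.** *For all $p$, $v$, $F$ and $A$,*
$$
\|M-\Sigma\|^2=R/2\qquad\text{and}\qquad\|M_A\|\le\sqrt{F(A)}+\sqrt R .
$$

The next result, a form of the Funk–Hecke theorem, lets us bound $R$.

**Proposition 2.** *Let $g$ be bounded and measurable. If $F$ has a density in $L^2(\nu_p)$, or if $g$ is a polynomial, then $\mathrm E_Fg-\mathrm E_0g=\sum_{k\ge1}s_k\mathrm E_0[gP_k]$. Consequently,*
$$
|\mathrm E_Fg-\mathrm E_0g|\le s_+\,\mathrm E_0|g|,\qquad
|\mathrm E_Fg-\mathrm E_0g|\le(\mathrm E_0g^2)^{1/2}\Big(\sum_{k\ge1}s_k^2/d_k\Big)^{1/2}. \tag{1}
$$
*For a polynomial, the last sum may be stopped at its degree.*

Local non-centralities will be computed from projections of polynomials. Let $\Delta$ be the Euclidean Laplacian. For $Q=\sum_{\mathbf a}q_{\mathbf a}\mathbf u^{\mathbf a}$, put $[Q]^2=\sum_{\mathbf a}\mathbf a!\,q_{\mathbf a}^2$.

**Proposition 3.** *Fix $k\ge1$ and $r\ge1$, let $p>r$, and let $Q$ be a homogeneous polynomial of degree $j$ in $u_1,\dots,u_r$.*

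(*i*) *If $j=k+2m$ for an integer $m\ge0$, then*
$$
\Pi_kQ=\frac{\Pi_k\Delta^mQ}{2^mm!\prod_{l=0}^{m-1}(p+2k+2l)} .
$$
*Otherwise $\Pi_kQ=0$.*

(*ii*) *If $j=k$ and $Q\neq0$, then $p^k\|\Pi_kQ\|_2^2/[Q]^2$ stays away from $0$ and $\infty$, uniformly in $p$ and $Q$. It tends to one as $p\to\infty$.*

(*iii*) $\|\Pi_ku_1^k\|_2=\sqrt{d_k}\,k!\big/\prod_{l=0}^{k-1}(p+2l)$.

## 4 Asymptotics under the alternative: non-null behavior of Sobolev tests

We compare $T_n$ with
$$
T_n^*=\sum_{k\ge1}w_k\{\chi^2_{d_k}(\xi_k)-d_k\}.
$$
Let $e_3(x)=e^{ix}-1-ix+x^2/2$ and $\Lambda_F(t)=\binom n2\mathrm E_F\,e_3(2t\Psi/n)$.

**Theorem 1.** *For every $a>0$ there is a constant $C_a$ such that, for all $n\ge2$, $p\ge2$, $v$, $F$ and $t$ with $\max(|t|,\delta,R)\le a$,*
$$
\big|\mathrm E_Fe^{itT_n}-e^{\Lambda_F(t)}\,\mathrm Ee^{itT_n^*}\big|\le C_a\big(n^{-1/2}+R^{1/2}\big).
$$

The factor $e^{\Lambda_F}$ accounts for rare pairs of observations at which the kernel is of order $n$. It cannot be dropped. For the Rayleigh test and $F$ uniform on the $2p$ signed coordinate vectors, $R=\delta=0$, but $\Lambda_F$ vanishes in the limit only if $p=o(n^2)$.

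A first consequence needs no condition on the dimension or on the coefficients.

**Corollary 1.** *If $F$ has a density with $s_+\to0$ and $\delta=O(1)$, then for every $t$,*
$$
\mathrm E_Fe^{itT_n}=\mathrm E_0e^{itT_n}\,\exp\Big(\sum_k\frac{itw_k\xi_k}{1-2itw_k}\Big)+o(1).
$$
*If $p\to\infty$, the exponential may be replaced by $e^{it\delta}$.*

We now determine when the chi-square approximation itself is valid. Consider the conditions

- **(R)** $R\to0$;
- **(L)** $\mathrm E_F\big[\Psi^2\,\mathbb I[|\Psi|>\varepsilon n]\big]\to0$ for every $\varepsilon>0$.

We write (L$_0$) for (L) under $F=\nu_p$.

**Theorem 2.** *Assume that $\delta=O(1)$.*

(*i*) *Under* (R), *$\sup_c|\mathrm P_F[T_n\le c]-\mathrm P[T_n^*\le c]|\to0$ if and only if* (L) *holds.*

(*ii*) *Condition* (R) *implies $\mathrm{Var}_FT_n-\mathrm{Var}\,T_n^*\to0$. The converse holds if $p\to\infty$. It holds in any dimension if the variances also match for samples of size $2n$, with the same $p$, $v$ and $F$.*

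(*iii*) *If $p\to\infty$, then $T_n-\delta$ is asymptotically standard normal with variance tending to one if and only if* (R) *and* (L) *hold.*

Under the null, $R=\delta=0$. So (L$_0$) is necessary and sufficient for the usual null approximation. This replaces both conditions of Ebner et al. (2026).

We say that *the power formula holds* if, for every $C>0$,
$$
\sup_{|c|\le C}\big|\mathrm P_F[T_n>c]-\mathrm P[T_n^*>c]\big|\to0 .
$$
Since $c_\alpha$ is bounded, the power is then $\mathrm P[T_n^*>c_\alpha]+o(1)$.

**Corollary 2.** (*i*) *If $\delta/\sqrt{1+R}\to\infty$, then $T_n\to\infty$ in probability.*

(*ii*) *Under* (R) *and* (L), *the power formula holds, whether or not $\delta$ is bounded. The test is blind if and only if $\delta\to0$, and it is consistent if $\delta\to\infty$. If $p\to\infty$, its power is $1-\Phi(z_\alpha-\delta)+o(1)$.*

**Proposition 4.** *Conditions* (R) *and* (L) *hold in each of the following cases:*

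(*a*) *$F$ has a density with $s_+\to0$, and* (L$_0$) *holds;*

(*b*) *$F$ has a density in $L^2(\nu_p)$, $\sum_ks_k^2/d_k\to0$, and $\mathrm E_0\Psi^4=O(1)$;*

(*c*) *for a fixed $K$, $v_k=0$ for $k>K$, and $s_k=o(p^{k/2})$ for $k\le4K$.*

*If $p$ and $v$ are fixed and all $v_k$ are non-zero, then the power formula holds for every sequence of laws $F$.*

In particular, (L$_0$) holds for all tests of bounded rank. It also holds when $p$ is bounded and $v$ is fixed, since $\Psi$ is then bounded. Cases (*b*) and (*c*) allow $s_+\to\infty$.

## 5 Detection thresholds

### 5.1 Local alternatives with one or several spikes

Fix $r\ge1$ and a measurable $f:\mathbb R^r\to[0,\infty)$ with $f(\mathbf 0)=1$, and let $p>r$. By rotation invariance, we may place $r$ orthogonal spikes on the first coordinate axes. We thus consider densities proportional to
$$
f_n(\mathbf u)=f(\kappa_{n1}u_1,\dots,\kappa_{nr}u_r),
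$$
where each spike has its own concentration $\kappa_{nj}\ge0$. Put $\kappa_n=\max_j\kappa_{nj}$ and $\beta=\kappa_n/\sqrt p$. We assume:

- **(G)** $\beta\to0$, and $f_n(\mathbf u)\le C\exp\{p(u_1^2+\dots+u_r^2)/8\}$ for some $C$ and all large $n$.

The bound follows from $\beta\to0$ if $f(\mathbf s)\le Ce^{C\|\mathbf s\|^2}$, or if $p$ is bounded and $f$ is continuous at zero.

**Theorem 3.** *Assume* (G) *and* (L$_0$), *and let $f$ be continuous at zero. Then* (R) *and* (L) *hold, and hence so does the power formula.*

*Suppose further that $f$ is $q$ times differentiable at zero. Let $Q_n$ be the Taylor polynomial of order $q$ of $f_n$, and put $\tilde\xi_k=n\|\Pi_kQ_n\|_2^2$ and $\tilde\delta=\sum_kw_k\tilde\xi_k$. If $n\beta^{2q}\max_kw_k=O(1+\tilde\delta)$, then the power formula holds with $\tilde\xi_k$ in place of $\xi_k$.*

For example, take a Bingham density proportional to $\exp(\sum_{j\le r}a_ju_j^2)$. The $a_j$ may have any signs and any relative sizes, subject to $\max_j|a_j|=o(p)$. For a fixed finite $v$ with $v_2\ne0$, the theorem applies with $q=2$, and the only non-zero non-centrality is
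$$
\tilde\xi_2=\frac{2n}{p(p+2)}\Big\{\sum_ja_j^2-\frac1p\Big(\sum_ja_j\Big)^2\Big\}.
$$

When the spikes share one rate, there is an explicit threshold. Let $f_{[j]}$ be the homogeneous part of degree $j$ in the Taylor expansion of $f$. Let $k_*$ be the least $j$ such that $\Delta^mf_{[j]}\neq0$ and $v_{j-2m}\ne0$ for some $m$ with $0\le m<j/2$. For $r=1$, this is the integer $k_*$ of GPV.

**Theorem 4.** *Let $v$ be fixed and $\kappa_{n1}=\dots=\kappa_{nr}$. Assume* (G) *and* (L$_0$), *that $k_*$ exists, and that $f$ is $k_*$ times differentiable at zero. Then the power formula holds with $\tilde\xi_k=n\kappa_n^{2k_*}\|\Pi_kf_{[k_*]}\|_2^2$. With*
$$
\kappa_n^*=\sqrt p\,(\sigma/n)^{1/(2k_*)},
$$
*the test is blind if and only if $\kappa_n/\kappa_n^*\to0$, and it is consistent if $\kappa_n/\kappa_n^*\to\infty$. If $p\to\infty$ and $\kappa_n/\kappa_n^*\to\tau$, the asymptotic power is*
$$
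1-\Phi\Big(z_\alpha-\tau^{2k_*}\sum_{0\le m<k_*/2}v_{k_*-2m}^2\,\frac{[\Delta^mf_{[k_*]}]^2}{4^m(m!)^2}\Big).
$$

For $r=1$ and $k=k_*-2m$, Proposition 3 gives, in every dimension,
$$
\tilde\xi_k=n\,d_k\bigg(\frac{f^{(k_*)}(0)\,\kappa_n^{k_*}}{2^mm!\prod_{l=0}^{k+m-1}(p+2l)}\bigg)^2 .
$$
For fixed $p$, Theorems 3 and 4 therefore give back Theorems 2–4 of GPV.

For a finite test with largest rank $K$, we have $\sigma\asymp p^{K/2}$, which yields the threshold announced in the introduction. For instance, let $f$ be bounded with $f'(0)=0\ne f'''(0)$. The Rayleigh test and the test of rank three share the threshold $n^{-1/6}$ in fixed dimension. In general, their thresholds are $p^{7/12}n^{-1/6}$ and $p^{3/4}n^{-1/6}$.

The first part of Theorem 3 also covers flat angular functions. We work out the example raised by GPV.

**Corollary 3.** *Fix $p$ and $v$, and let $r=1$, $f(s)=1+e^{-1/s^2}$ and $\kappa_n\to0$. If $\sqrt n\,\kappa_n^{p-1}e^{-1/\kappa_n^2}\to\tau<\infty$, then*
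$$
S_v^{(n)}\xrightarrow{\mathcal D}\sum_{k\ge1}v_k^2\,\chi^2_{d_k}\big(\mathbb I[k\text{ even}]\,d_k\,\Gamma(p/2)^2\tau^2/\pi\big).
$$
*If $\tau=\infty$ and $v_k\ne0$ for some even $k$, the test is consistent.*

The threshold is thus $\kappa_n^{-2}=\frac12\log n-\frac{p-1}2\log\log n+O(1)$, for every test that uses an even rank.

GPV recommend using the first two ranks together. With fixed coefficients, this loses a factor $\sqrt p$ in $\delta$ whenever the first non-zero derivative of $f$ has odd order. Dimension-dependent coefficients, of the type that Ebner et al. (2026) considered for von Mises–Fisher alternatives, remove the loss.

**Theorem 5.** *Let $r=1$, assume* (G), *and let $f$ have a non-zero derivative of some positive order at zero. Consider the test with $v_1^2=p^{-1/2}$, $v_2^2=p^{-1}$ and $v_k=0$ for $k\ge3$. It is consistent if $\delta\to\infty$. If $\delta\to0$, then for every sequence of tests, Sobolev or not, the power averaged over a uniformly distributed spike differs from the size by $o(1)$.*

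### 5.2 Beyond local alternatives

If $p^{K/2}$ is at least of order $n$, the threshold lies outside the range $\beta\to0$. The next result imposes no relation between $n$ and $p$ and does not require a density. Put $H_k(z)=\sqrt{d_k}P_k(z/\sqrt p)$.

**Theorem 6.** *Let $p\to\infty$, and let $v$ be fixed and finite, with largest rank $K$. Let $F$ be any law that is rotationally symmetric about $\boldsymbol\theta$, and put $Z=\sqrt p\,\mathbf U_1'\boldsymbol\theta$. Then* (R) *holds if and only if $\mathrm E_FZ^{2K}=o(p^{K/2})$. In that case* (L) *holds too, and the power is*
$$
1-\Phi\Big(z_\alpha-\frac n\sigma\sum_{k\le K}v_k^2\{\mathrm E_FH_k(Z)\}^2\Big)+o(1).
$$

We apply this to the angular functions used in the simulations of GPV.

**Corollary 4.** *Let $p\to\infty$, let $v$ be fixed and finite with largest rank $K$, and let $r=1$ and $f(s)=\exp(s^b)$.*

(*i*) *If $b=1$, then for every sequence $\kappa_n$ the power is $1-\Phi(z_\alpha-\tilde\delta)+o(1)$, with*
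$$
\tilde\delta=\frac n\sigma\sum_kv_k^2\,\frac{\beta^{2k}}{k!}.
$$

(*ii*) *If $b=2$, $2\kappa_n^2<p$ and $\omega=2\kappa_n^2/(p-2\kappa_n^2)=o(\sqrt p)$, the same holds with*
$$
\tilde\delta=\frac n\sigma\sum_{k\text{ even}}v_k^2\binom k{k/2}\Big(\frac\omega2\Big)^k .
$$

(*iii*) *Let $b\ge3$ be an integer, with $b$ odd or $K$ even, and put $\lambda_b=\inf_{0<t<1}\{-\log(1-t^2)\}/(2t^b)$. If $\limsup\kappa_n^b/p<\lambda_b$, the conclusions of Theorem 4 hold. If $\liminf\kappa_n^b/p>\lambda_b$, the test is consistent.*

With $k_v$ the smallest rank of the test, the von Mises–Fisher threshold is therefore
$$
\sqrt p\,\min\big\{(p^{K/2}/n)^{1/(2k_v)},\ (p^{K/2}/n)^{1/(2K)}\big\}.
$$
The smallest rank carries the signal when $p^{K/2}=o(n)$, and the largest when $n=o(p^{K/2})$.

For the Bingham test, (*ii*) gives the threshold $\omega\asymp\sqrt{p/n}$. When $n=o(p)$, this reads $p-2\kappa_n^2\asymp\sqrt{np}$, which is the minimax rate of Jiang and Pham (2025). Part (*iii*) shows that Theorem 4 needs some growth condition, since $\beta\to0$ at $\kappa_n=(\lambda_bp)^{1/b}$.

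## 6 Perspectives for future research

Three points remain open.

1. When (R) fails, we give only the consistency criterion of Corollary 2(*i*). Theorem 2 shows that the chi-square approximation then breaks down, but it does not provide a substitute.
2. When (L$_0$) fails, Theorem 1 and Corollary 1 still hold, but $\sigma$ may overstate the typical size of the statistic. The power of such tests under exact critical values may then require another normalization.
3. Section 4 applies to a growing number of spikes, but we have not computed the non-centralities in that case.

## Appendix A. Proofs of Section 3

Let $\mathbf z=\sqrt p\,(u_1,\dots,u_r)$. Under $\nu_p$,
$$
\mathrm E\|\mathbf z\|^{2j}=p^j\prod_{l<j}\frac{r+2l}{p+2l}\le\prod_{l<j}(r+2l).
$$
It follows that
$$
\int e^{c\|\mathbf z\|^2}d\nu_p\le(1-2c)^{-r/2},\qquad 0\le c<1/2. \tag{2}
$$
As $p\to\infty$, the moments of $\mathbf z$ converge to standard normal moments. So the coefficients of $H_k$ converge to those of the $k$th orthonormal Hermite polynomial, and they are bounded in $p$. Since $\Psi(t)=\sum_kw_k\sqrt{d_k}H_k(\sqrt p\,t)$, we get
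$$
\mathrm E_0|\Psi|^j\le C_{K,j}\quad\text{whenever }v_k=0\text{ for }k>K. \tag{3}
$$

**Proof of Proposition 1.** For every $\mathbf u$, the addition formula gives
$$
\langle\mathbf x(\mathbf u),\Sigma\mathbf x(\mathbf u)\rangle=\sum_kw_k^2d_k=\tfrac12. \tag{4}
$$
Thus $\langle M,\Sigma\rangle=\|\Sigma\|^2=1/2$, while $\|M\|^2=\mathrm E_F\Psi^2$. This proves the identity.

The operators $M_A$ and $M-M_A$ are positive, so by (4),
$$
\|M_A\|^2\le\langle M_A,M\rangle=\tfrac12F(A)+\langle M_A,M-\Sigma\rangle\le F(A)+\|M_A\|\sqrt R .
$$
Solving this inequality gives the bound. ∎

**Proof of Proposition 2.** A polynomial satisfies $g=\sum_k\mathrm E_0[gP_k]\,d_kP_k$, and $\mathrm E_F[d_kP_k]=s_k$. This proves the identity for polynomials.

If $F$ has density $\rho\in L^2(\nu_p)$, then $\mathrm E_Fg$ is the quadratic form at $\rho$ of the operator with kernel $g(\mathbf u'\tilde{\mathbf u})$. By the Funk–Hecke theorem, this operator multiplies $\mathcal H_k$ by $\mathrm E_0[gP_k]$, which gives the identity again.

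The first bound uses $|P_k|\le1$. The second uses the Cauchy–Schwarz inequality and $\sum_kd_k(\mathrm E_0[gP_k])^2\le\mathrm E_0g^2$. ∎

**Proof of Proposition 3.** (*i*) On the sphere, $\Delta Q=\Delta_{\mathcal S}Q+j(j+p-2)Q$, and the spherical Laplacian $\Delta_{\mathcal S}$ multiplies $\mathcal H_k$ by $-k(k+p-2)$. Hence
$$
\Pi_k\Delta Q=2m(p+2k+2m-2)\,\Pi_kQ .
$$
Iterating gives the formula. The other cases vanish by degree or parity.

(*ii*) Here $\|\Pi_kQ\|_2$ is the distance from $Q$ to the polynomials of degree less than $k$. Averaging over orthogonal maps of the last $p-r$ coordinates shows that the nearest one is a polynomial in $u_1,\dots,u_r$. Therefore
$$
p^k\|\Pi_kQ\|_2^2=\min_{\deg\tilde Q<k}\int(Q-\tilde Q)^2(\mathbf z)\,d\nu_p .
$$
This is a positive definite quadratic form in $Q$, because $\mathbf z$ has a density. As $p\to\infty$, it converges to its Gaussian analogue, which equals $[Q]^2$ by orthogonality of the Hermite polynomials.

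(*iii*) The norm is the reciprocal of the leading coefficient of $\sqrt{d_k}P_k$. The leading coefficient of $P_k$ is $\prod_{l<k}(p+2l)/(k!\,d_k)$. ∎

## Appendix B. Proofs of Section 4

Put $e_2(x)=e^{ix}-1-ix$. We use the bounds $|e_2(x)|\le\min(x^2/2,\,2|x|)$ and $|e_3(x)|\le\min(x^2,\,|x|^3/6)$.

**Lemma 1.** *Let $\zeta_1,\dots,\zeta_N$ be independent, and let $V=\sum_l\mathrm E\zeta_l^2+(\sum_l|\mathrm E\zeta_l|)^2<\infty$. Then*
$$
\mathrm E\Big|e_3\Big(\sum_l\zeta_l\Big)-\sum_le_3(\zeta_l)\Big|\le 9\,V\min(1,\sqrt V).
$$

*Proof.* The partial sums $S_l$ satisfy $\mathrm ES_l^2\le V$, so the left side is at most $2V$.

For the other bound, use the identity
$$
e_3(x+y)-e_3(x)-e_3(y)=(e^{ix}-1)e_2(y)+iy\,e_2(x).
$$
By telescoping, the difference to be bounded equals
$$
\sum_l(e^{iS_{l-1}}-1)e_2(\zeta_l)+i\sum_le_2(S_{l-1})\mathrm E\zeta_l+i\sum_le_2(S_{l-1})(\zeta_l-\mathrm E\zeta_l).
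$$
Each of the first two sums has $L^1$ norm at most $V^{3/2}/2$.

The third sum is a square-integrable martingale $\mathcal M$, with predictable quadratic variation $\langle\mathcal M\rangle\le V\max_lS_l^4/4$. Lenglart's inequality gives $\mathrm E|\mathcal M|\le3\,\mathrm E\langle\mathcal M\rangle^{1/2}$ (Revuz and Yor, 1999, Proposition IV.4.7, with exponent $1/2$). Doob's inequality gives $\mathrm E\max_lS_l^2\le5V$. Hence $\mathrm E|\mathcal M|\le15V^{3/2}/2$. ∎

**Proof of Theorem 1.** All implied constants depend only on $a$. Put $\epsilon=n^{-1/2}+R^{1/2}$, $X_i=\mathbf x(\mathbf U_i)$ and $\mu=\mathrm EX_1$, so that $\|\mu\|^2=\delta/n$.

Let $N_1,\dots,N_n$ be independent Gaussian elements of $\ell^2$, independent of the data, with mean $\mu$ and covariance $\Sigma$. Their second moment is $M'=\Sigma+\mu\otimes\mu$. By Proposition 1, $\|M\|$ and $\|M'\|$ are $O(1)$, and $\|M-M'\|=O(\epsilon)$.

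Let $\varphi_j$ be the expectation of $\exp\{(2it/n)\sum_{l<l'}\langle Y_l,Y_{l'}\rangle\}$ when $Y_l=X_l$ for $l\le j$ and $Y_l=N_l$ for $l>j$. Then $\varphi_n=\mathrm E_Fe^{itT_n}$. We will show that
$$
\varphi_j=e^{(j-1)\lambda}\varphi_{j-1}+O(\epsilon/n),\qquad\text{where }\lambda=\mathrm E_F\,e_3(2t\Psi/n)=O(n^{-2}). \tag{5}
$$

Fix $j$. Let $A$ be $2t/n$ times the sum of $\langle Y_l,Y_{l'}\rangle$ over the pairs not containing $j$. For $y\in\ell^2$, put
$$
\zeta_l(y)=\frac{2t}n\langle y,Y_l\rangle\quad(l\ne j),\qquad D(y)=\sum_{l\neq j}\zeta_l(y).
$$
Then
$$
\varphi_j-\varphi_{j-1}=\mathrm E\big[e^{iA}\big(e^{iD(X_j)}-e^{iD(N_j)}\big)\big].
$$
For the variables $\zeta_l(y)$, the quantity $V$ of Lemma 1 is $V(y)=\langle y,By\rangle/n$, where
$$
B=\frac{4t^2}n\big\{(j-1)M+(n-j)M'+(n-1)^2\mu\otimes\mu\big\},\qquad\|B\|=O(1).
$$
We expand $e^{iD}=1+iD-D^2/2+e_3(D)$ and treat the terms in turn.

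*Step 1: linear and quadratic terms.* The linear terms cancel, because $X_j$ and $N_j$ have the same mean and are independent of the other variables.

With $W=\sum_{l\ne j}Y_l$, we have $(4t^2/n^2)\,\mathrm E[W\otimes W]\le B/n$. The difference of the quadratic terms is therefore at most
$$
\frac{2t^2}{n^2}\,\mathrm E\langle W,|M-M'|W\rangle\le\frac{\|B\|\,\|M-M'\|}{2n}=O(\epsilon/n).
$$

*Step 2: splitting the remainders.* We apply Lemma 1 conditionally on $X_j$ or $N_j$, in order to replace $e_3(D(\cdot))$ by $\sum_le_3(\zeta_l(\cdot))$.

A sum $\Xi$ of squares of Gaussian variables satisfies
$$
\mathrm E\Xi^2\le3(\mathrm E\Xi)^2, \tag{6}
$$
by Minkowski's inequality. Since $\mathrm EV(N_j)=O(1/n)$, the error for $N_j$ is $O(n^{-3/2})$.

For $X_j$, put $\Xi=\langle X_j,BX_j\rangle$ and $h(y)=\mathrm E[\Xi\,\mathbb I[\Xi>y]]$. Then $h(y)\le\langle B,M\rangle=O(1)$. Apply Proposition 1 to the event $\{\Xi>y\}$, whose probability is at most $h(y)/y$. This gives
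$$
h(y)\le\|B\|\big(\sqrt{h(y)/y}+\sqrt R\big),
$$
so that $h(y)=O(\min(1,1/y)+\sqrt R)$. The error for $X_j$ is thus at most
$$
\frac9n\,\mathrm E\big[\Xi\min(1,\sqrt{\Xi/n})\big]=\frac9n\int_0^1h(ns^2)\,ds=O(\epsilon/n).
$$

*Step 3: pairs with a Gaussian member.* By (4), given $X_l$, the variable $\langle N_{l'}-\mu,X_l\rangle$ is $\mathcal N(0,1/2)$. Also $\mathrm E\langle\mu,X_l\rangle^2\le\|\mu\|^2\|M\|=O(1/n)$. Since $|e_3(x+y)|\le2|x|^3+4y^2$, we obtain
$$
\mathrm E\big|e_3(2t\langle N_{l'},X_l\rangle/n)\big|=O(n^{-3}).
$$
The same bound holds for two Gaussian members, because two applications of (6) give $\mathrm E\langle N_1,N_2\rangle^4\le9\|M'\|^4$. In total, these pairs contribute $O(n^{-2})$.

*Step 4: pairs of observations.* What remains is $\mathrm E[e^{iA}\sum_{l<j}g(X_l)]$, where
$$
g(x)=\mathrm E\,e_3(2t\langle x,X_j\rangle/n),\qquad|g(x)|\le4t^2\langle x,Mx\rangle/n^2 .
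$$
Write $g=g_1+g_2$, with $g_1(x)=g(x)\,\mathbb I[\langle x,Mx\rangle\le1]$. Then $|g_1|=O(n^{-2})$.

If $\langle X_l,MX_l\rangle>1$, then (4) gives $\langle X_l,MX_l\rangle\le2\langle X_l,(M-\Sigma)X_l\rangle$. Hence
$$
\mathrm E|g_2(X_l)|\le8t^2n^{-2}\|M-\Sigma\|\,\|M\|=O(n^{-2}\sqrt R).
$$
Bounding the variance for $g_1$ and the absolute mean for $g_2$, we find
$$
\mathrm E\Big|\sum_{l<j}g(X_l)-(j-1)\lambda\Big|=O(\epsilon/n).
$$
Moreover, $|\mathrm Ee^{iA}-\varphi_{j-1}|\le\mathrm E|D(N_j)|=O(n^{-1/2})$. The four steps together give $\varphi_j=\{1+(j-1)\lambda\}\varphi_{j-1}+O(\epsilon/n)$, and (5) follows.

*Step 5: conclusion.* Since $n^2|\lambda|=O(1)$, iterating (5) gives $\varphi_n=e^{\Lambda_F(t)}\varphi_0+O(\epsilon)$. Finally,
$$
\frac2n\sum_{l<l'}\langle N_l,N_{l'}\rangle=\Big(\Big\|n^{-1/2}\sum_lN_l\Big\|^2-\mathrm{tr}\,\Sigma\Big)-\Big(\frac1n\sum_l\|N_l\|^2-\mathrm{tr}\,\Sigma\Big).
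$$
The first bracket has the law of $T_n^*$. The second has mean $\delta/n$ and variance $(1+4\langle\mu,\Sigma\mu\rangle)/n$. Hence $\varphi_0=\mathrm Ee^{itT_n^*}+O(n^{-1/2})$. ∎

The next lemma collects what we need about $T_n^*$. Its characteristic function is given by
$$
\log\mathrm Ee^{itT_n^*}=-\sum_k\frac{d_k}2\{\log(1-2itw_k)+2itw_k\}+\sum_k\frac{itw_k\xi_k}{1-2itw_k}. \tag{7}
$$

**Lemma 2.** (*i*) *In law, $T_n^*=T_n^0+J_n$, where $J_n\ge0$ is independent of $T_n^0$, with mean $\delta$ and variance at most $2\delta$. In particular, $T_n^*\to\infty$ in probability if $\delta\to\infty$.*

(*ii*) *If $\delta=O(1)$, then $(T_n^*)$ is tight, its limit laws have no atoms, and $|\mathrm Ee^{itT_n^*}|$ stays away from zero for each $t$. If also $\max_kw_k\to0$, then $T_n^*-\delta\xrightarrow{\mathcal D}\mathcal N(0,1)$.*

(*iii*) *If $\sum_kw_k(\xi_k^{1/2}-\tilde\xi_k^{1/2})^2=o(1+\tilde\delta)$, where $\tilde\delta=\sum_kw_k\tilde\xi_k$, then $\tilde\xi_k$ may replace $\xi_k$ in the power formula.*

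*Proof.* Part (*i*) follows from the Poisson mixture representation of non-central chi-squares and from $w_k\le1/2$.

For (*ii*), tightness follows from (*i*) and $\mathrm{Var}\,T_n^0=1$. Since $d_k\ge2$, (7) gives
$$
e^{-t^2(1/2+\delta)}\le|\mathrm Ee^{itT_n^*}|\le\prod_k(1+4t^2w_k^2)^{-d_k/4}\le(1+t^2)^{-1/2}.
$$
The upper bound excludes atoms in the limit. For fixed $t$, the right side of (7) is $it\delta-t^2/2+O(\max_kw_k)$, which gives the normal limit.

For (*iii*), argue along subsequences. If $\tilde\delta\to\infty$, then $\delta\to\infty$ and (*i*) applies to both versions. If $\tilde\delta$ is bounded, then $\sum_kw_k|\xi_k-\tilde\xi_k|\to0$ by the Cauchy–Schwarz inequality, and we conclude from (7) and (*ii*). ∎

**Proof of Corollary 1.** By (1), $R\le s_+$ and $|\Lambda_F(t)-\Lambda_{\nu_p}(t)|\le t^2s_+$. Apply Theorem 1 to $F$ and to $\nu_p$, and use (7). The last claim follows from $\max_kw_k\le(2p)^{-1/2}$. ∎

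For the next two proofs, let $\Omega=M-\mu\otimes\mu$, so that $0\le\Omega\le M$. Centering the $X_i$ gives
$$
\mathrm E_FT_n=\frac{n-1}n\,\delta,\qquad
\mathrm{Var}_FT_n=\frac{2(n-1)}n\|\Omega\|^2+\frac{4(n-1)^2}n\langle\mu,\Omega\mu\rangle . \tag{8}
$$

**Proof of Theorem 2.** (*i*) For every $\varepsilon>0$,
$$
|\Lambda_F(t)|\le2t^2\,\mathrm E_F\big[\Psi^2\,\mathbb I[|\Psi|>\varepsilon n]\big]+\varepsilon|t|^3\,\mathrm E_F\Psi^2 .
$$
So (L) implies $\Lambda_F(t)\to0$. By Theorem 1, $T_n$ and $T_n^*$ then have the same weak limits along subsequences. These limits have no atoms, so the distribution functions converge uniformly.

For the converse we use Feller's argument. Suppose that the distribution functions merge. Theorem 1 and Lemma 2(*ii*) give $e^{\Lambda_F(1)}\to1$, hence $\mathrm{Re}\,\Lambda_F(1)\to0$. The function $\mathrm{Re}\,e_3(x)=\cos x-1+x^2/2$ is non-negative, and it exceeds a positive multiple of $x^2$ on $|x|\ge2\varepsilon$. This yields (L).

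(*ii*) We have $\mathrm{Var}\,T_n^*=1+4n\langle\mu,\Sigma\mu\rangle=O(1)$. By (8), matching variances imply $R=O(1)$. Whenever $R=O(1)$, (8) gives
$$
\mathrm{Var}_FT_n-\mathrm{Var}\,T_n^*=R+4n\langle\mu,(M-\Sigma)\mu\rangle+o(1).
$$
The middle term is at most $4\delta\sqrt R$ in absolute value, which proves the direct implication.

The middle term is also at least $-4\delta\max_kw_k$, which proves the converse when $p\to\infty$. Passing to sample size $2n$ doubles this term and leaves $R$ unchanged, which proves the last claim.

(*iii*) When $p\to\infty$, $\mathrm{Var}\,T_n^*\to1$. Combine (*i*), (*ii*) and Lemma 2(*ii*). ∎

**Proof of Corollary 2.** (*i*) By (8), $\mathrm{Var}_FT_n\le1+R+4\delta\sqrt{1+R}$. Apply Chebyshev's inequality.

(*ii*) Pass to a subsequence along which $\delta\to\delta_\infty\in[0,\infty]$. The power formula follows from Theorem 2 if $\delta_\infty<\infty$, and from (*i*) and Lemma 2(*i*) otherwise. Lemma 2 also gives blindness when $\delta_\infty=0$, and the expression for $p\to\infty$.

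It remains to exclude blindness when $0<\delta_\infty<\infty$. Along a further subsequence, $T_n^0$ and $J_n$ have weak limits $T^0$ and $J$, and $c_\alpha\to c$ with $\mathrm P[T^0>c]=\alpha$. Since $\mathrm EJ=\delta_\infty$, we have $\mathrm P[J>\eta]>0$ for some $\eta>0$.

The law of $T^0$ is normal if $\max_kw_k\to0$. Otherwise it has an exponential convolution factor, because $d_k\ge2$. In both cases $\mathrm P[c-\eta<T^0\le c]>0$, so $\mathrm P[T^0+J>c]>\alpha$. ∎

**Proof of Proposition 4.** Apply (1) to $g=\Psi^2$ and to $g=\Psi^2\,\mathbb I[|\Psi|>\varepsilon n]$. The first bound in (1) gives (*a*), and the second gives (*b*).

For (*c*), apply the second bound to the polynomials $\Psi^2$ and $\Psi^4$, and use (3). This gives
$$
R\le C_K\sum_{k\le2K}s_k/p^{k/2} \tag{9}
$$
and $\mathrm E_F\Psi^4=O(1)$, which implies (L).

In the last case, $\Psi$ is a fixed continuous function, so (L) holds and $R$ is bounded. Along subsequences with $\delta\to\infty$, use Corollary 2(*i*). Along those with $\delta$ bounded, every $s_k$ tends to zero. Then $F\to\nu_p$ weakly, and (R) holds. ∎

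## Appendix C. Proofs of Section 5

**Proof of Theorem 3.** We treat continuity as the case $q=0$. Given $\varepsilon>0$, choose $\eta>0$ such that the Taylor remainder of $f$ is at most $\varepsilon\|\mathbf s\|^q$ for $\|\mathbf s\|\le\eta$. The argument of $f$ in $f_n$ has norm at most $\beta\|\mathbf z\|$. Therefore
$$
|f_n-Q_n|\le\varepsilon\beta^q\|\mathbf z\|^q+(\beta\|\mathbf z\|/\eta)^{q+1}(f_n+|Q_n|). \tag{10}
$$
Here $|Q_n|\le C(1+\|\mathbf z\|)^q$ and $f_n^2\le C^2e^{\|\mathbf z\|^2/4}$. By (2), $\|f_n-Q_n\|_2=o(\beta^q)$.

For $q=0$, this shows that $I_n=\int f_n\,d\nu_p\to1$ and $s_+\to0$, so Proposition 4(*a*) applies. For general $q$, it gives
$$
\sum_{k\ge1}\big(I_n\sqrt{s_k}-\|\Pi_kQ_n\|_2\big)^2=o(\beta^{2q}). \tag{11}
$$
Consequently,
$$
\sum_kw_k(\xi_k^{1/2}-\tilde\xi_k^{1/2})^2=o(\tilde\delta)+o\big(n\beta^{2q}\max_kw_k\big),
$$
and Lemma 2(*iii*) applies. ∎

**Proof of Theorem 4.** Take $q=k_*$. By Proposition 3 and the definition of $k_*$, we have $\Pi_kQ_n=\kappa_n^{k_*}\Pi_kf_{[k_*]}$ whenever $v_k\ne0$.

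By Proposition 3 again, this projection has squared norm of exact order $\beta^{2k_*}$ if $k=k_*-2m$ and $\Delta^mf_{[k_*]}\neq0$. Otherwise it vanishes. Since $v$ is a bounded sequence,
$$
\tilde\delta\asymp n\beta^{2k_*}\max_kw_k\asymp n\beta^{2k_*}/\sigma=(\kappa_n/\kappa_n^*)^{2k_*}.
$$
So Theorem 3 applies, and (11) gives $\delta\sim\tilde\delta$. If $p\to\infty$, then
$$
p^{k_*}\|\Pi_kf_{[k_*]}\|_2^2\to\frac{[\Delta^mf_{[k_*]}]^2}{4^m(m!)^2}.
$$
Corollary 2 completes the proof. ∎

**Proof of Corollary 3.** Let $a_n=\int e^{-1/(\kappa_nu_1)^2}d\nu_p$. The substitution $u_1^{-2}=1+x$ gives
$$
a_n=\frac{\Gamma(p/2)\,e^{-1/\kappa_n^2}}{\sqrt\pi\,\Gamma((p-1)/2)}\int_0^\infty e^{-x/\kappa_n^2}x^{(p-3)/2}(1+x)^{-p/2}dx\sim\frac{\Gamma(p/2)}{\sqrt\pi}\,\kappa_n^{p-1}e^{-1/\kappa_n^2}.
$$
Under the probability density $a_n^{-1}e^{-1/(\kappa_nu_1)^2}$, the law of $u_1$ is symmetric and concentrates at $\pm1$. Hence $s_k\le d_ka_n^2$ for all $k$, $s_k=0$ for odd $k$, and $s_k\sim d_ka_n^2$ for even $k$. Apply Theorem 3, Corollary 2 and dominated convergence in (7). ∎

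**Proof of Theorem 5.** Consistency follows from Theorem 3 and Corollary 2. For the lower bound we use the classical second-moment method.

Let $\ell$ be the order of the first non-zero derivative of $f$. By (11) and Proposition 3, $s_+=O(\beta^{2\ell})$, and $s_k\asymp\beta^{2\ell}$ for the rank $k\in\{1,2\}$ with the parity of $\ell$. Thus $s_+=O(s_1+s_2)$. Since $\sigma\asymp1$, the assumption $\delta\to0$ gives
$$
\gamma_n=ns_1/\sqrt p+ns_+/p\to0 .
$$

Laplace's integral states that $P_k(t)=\mathrm E(t+i\sqrt{1-t^2}\,W)^k$, where $W$ is a coordinate of a uniform point on $\mathcal S^{p-2}$. For $k\ge2$, it gives $|P_k(t)|\le t^2+1/(p-1)$.

Let $\bar L$ be the likelihood ratio averaged over the spike. With $\boldsymbol\theta$ and $\tilde{\boldsymbol\theta}$ independent and uniform,
$$
\mathrm E_0\bar L^2=\mathrm E\Big\{1+\sum_{k\ge1}s_kP_k(\boldsymbol\theta'\tilde{\boldsymbol\theta})\Big\}^n\le\mathrm E\exp\big\{\gamma_n\big(p(\boldsymbol\theta'\tilde{\boldsymbol\theta})^2+2\big)\big\}.
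$$
The term in braces in the middle expression is non-negative, being an inner product of densities, so the inequality follows from $1+x\le e^x$. By (2), the right side tends to one. Hence $\mathrm E_0|\bar L-1|\to0$. ∎

**Proof of Theorem 6.** Rotational symmetry gives $\mathrm E_F\mathbf G_k(\mathbf U_1)=\mathrm E_F[P_k(\mathbf U_1'\boldsymbol\theta)]\,\mathbf G_k(\boldsymbol\theta)$. Thus $s_k=\{\mathrm E_FH_k(Z)\}^2$. With $Y=Z/p^{1/4}$, it follows that
$$
s_k/p^{k/2}\le C_k\big(p^{-k/4}+\mathrm E_F|Y|^k\big)^2 . \tag{12}
$$

Suppose that $\mathrm E_FY^{2K}\to0$. Then (9) and (12) give (R).

To prove (L), let $\tilde F$ be $F$ conditioned on $|Y|\le1$, an event whose probability $\pi_n$ tends to one. All moments of $Y$ tend to zero under $\tilde F$. By (12) and Proposition 4(*c*), $\tilde F$ satisfies (R) and (L). The pairs with at least one observation outside the conditioning event contribute
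$$
\mathrm E_F\Psi^2-\pi_n^2\,\mathrm E_{\tilde F}\Psi^2\to\tfrac12-\tfrac12=0
$$
to $\mathrm E_F\Psi^2$. Hence $F$ satisfies (L), and Corollary 2 gives the power.

Conversely, suppose that (R) holds. The kernel $\Psi^2$ is positive semidefinite, so all its eigenvalues $\mathrm E_0[\Psi^2P_k]$ are non-negative. Proposition 2 then gives
$$
R/2\ge s_{2K}\,\mathrm E_0[\Psi^2P_{2K}].
$$
Now $\sqrt{d_{2K}}\,\mathrm E_0[\Psi^2P_{2K}]$ equals $w_K^2d_K$ times the ratio of the leading coefficients of $H_K^2$ and $H_{2K}$. It therefore has a positive limit, and so $\mathrm E_FH_{2K}(Z)=o(p^{K/2})$. Since $H_{2K}(z)\ge cz^{2K}-C$ for constants $c,C>0$, the moment condition follows. ∎

**Proof of Corollary 4.** (*i*) For this model, $\mathrm E_FP_k(\mathbf U_1'\boldsymbol\theta)=I_{p/2-1+k}(\kappa_n)/I_{p/2-1}(\kappa_n)$, where $I_\nu$ is the modified Bessel function. Amos (1974) proves that, for $\nu\ge0$ and $x>0$,
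$$
\frac x{\nu+1+\sqrt{x^2+(\nu+1)^2}}\le\frac{I_{\nu+1}(x)}{I_\nu(x)}\le\frac x{\nu+\sqrt{x^2+\nu^2}} .
$$
Hence $s_k\sim p^k\varrho^{2k}/k!$, with $\varrho=2\kappa_n/(p+\sqrt{p^2+4\kappa_n^2})$. Put $y=p^{1/4}\varrho$ and argue along subsequences.

If $y\to0$, then Proposition 4(*c*) applies and $\varrho\sim\kappa_n/p$, so that $\delta\sim\tilde\delta$.

If $y$ stays away from zero, then $\delta\ge cny^{2K}$, while $1+R\le Cy^{4K}$ by (9). The test is consistent by Corollary 2(*i*). Also $\tilde\delta\to\infty$, since $\kappa_n/p\ge\varrho$.

(*ii*) The density of $Z/\sqrt{1+\omega}$ at $y$ is proportional to
$$
e^{-y^2/2}\cdot e^{z^2/2}(1-z^2/p)_+^{(p-3)/2},\qquad z^2=(1+\omega)y^2 .
$$
The second factor tends to one pointwise, because $(1+\omega)^2/p\to0$, and it is at most $e^{3z^2/(2p)}$. By dominated convergence, all moments of $Z/\sqrt{1+\omega}$ tend to the standard normal ones. So Theorem 6 applies.

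The odd $s_k$ vanish. If $\omega\to\omega_\infty\in(0,\infty]$, then for even $k$ the Hermite limit of $H_k$ gives
$$
s_k\sim\frac{((k-1)!!)^2}{k!}\,\omega^k=\binom k{k/2}\Big(\frac\omega2\Big)^k .
$$
If $\omega\to0$, the same equivalence follows from (11) with $q=k$, since $\omega\sim2\beta^2$ and $f^{(k)}(0)=k!/(k/2)!$.

(*iii*) Suppose first that $\kappa_n^b/p\le(1-\eta)\lambda_b$ for some $\eta>0$. Then $\beta\to0$ and $f(\kappa_nt)\le(1-t^2)^{-(1-\eta)p/2}$. For large $p$, the product of $f_n$ and the null density of $Z$ is therefore at most $Ce^{-\eta z^2/4}$.

By (10), $\int|f_n-Q_n|(1+|z|^k)\,d\nu_p=o(\beta^q)$ for all fixed $k$ and $q$. Hence (11) holds for the sum over $k\le K$, and $\mathrm E_FZ^{2K}=O(1)$. Theorem 6 gives (R) and (L), and the proof of Theorem 4 goes through.

Suppose now that $\kappa_n^b/p\ge\lambda>\lambda_b$. By the definition of $\lambda_b$, there are $0<t_0<t_1<t_2<1$ with
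$$
\lambda(t_1^b-t_0^b)+\tfrac12\log(1-t_2^2)>0 .
$$
Comparing the masses of $\{t^b\le t_0^b\}$ and $[t_1,t_2]$ shows that $\mathrm P_F[(\mathbf U_1'\boldsymbol\theta)^b>t_0^b]\to1$.

As $p\to\infty$, $P_K(t)\to t^K$ uniformly on $[-1,1]$. Since $b$ is odd or $K$ is even, it follows that $s_K\ge cd_K$, and so $\delta\ge cnp^{K/2}$. On the other hand, $1+R\le2\Psi(1)^2=O(p^K)$. Corollary 2(*i*) gives consistency. ∎
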